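\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand\REC{\mathrm{REC}}
\newcommand\coREC{\mathrm{co\text{-}REC}}
\newcommand\UREC{\mathrm{UREC}}
\newcommand\set[1]{\mathsf{#1}}

\title{Pictures, Complements and Ambiguity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
  Giammarresi and Restivo asked whether a recognizable picture language with a recognizable complement is always unambiguous. We answer in the negative. We give a language of squares which is recognizable together with its complement, and for which every tiling system has $2^{\Omega(n^2)}$ accepting tilings on some picture of side $n$. This is the largest possible order of growth. The same bound holds for the number of witnesses of any existential monadic second-order definition.
\end{abstract}

\section{Introduction}
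\label{sec:intro}

For finite automata on words, complementation and the removal of ambiguity are both consequences of determinization. Pictures, that is rectangular arrays of letters, have a robust notion of recognizability as well. The class $\REC$ of projections of local picture languages \cite{GR92} is exactly the class defined by existential monadic second-order logic (EMSO) \cite{GRST}. But there is no determinization in dimension two, and both of its consequences are lost.

That $\REC$ is not closed under complement is classical, see \cite{GRST}. Anselmo, Giammarresi, Madonia and Restivo \cite{AGMR} proved that the class $\UREC$ of unambiguous languages is strictly smaller than $\REC$. Anselmo, Jonoska and Madonia \cite{AJM} showed that finite ambiguity does not suffice either.

It is natural to suspect that the two failures have a common cause. Giammarresi and Restivo \cite{GR08} asked about the two inclusions between $\UREC$ and $\REC\cap\coREC$. We deal here with one of them:
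\begin{quote}
  If a recognizable language is inherently ambiguous, must its complement fail to be recognizable?
\end{quote}
Anselmo and Madonia \cite{AM09,AM10} obtained partial answers for special classes of languages. To our knowledge the question has remained open. We show that the answer is negative, and that recognizability of the complement gives no bound on the ambiguity beyond the trivial one, which is exponential in the area.

The question has an analogue in communication complexity, whose answer is known. Mehlhorn and Schmidt \cite{MS} found a matrix of large rank whose zeros and ones are both covered by few rectangles. Rank is also the usual tool against ambiguity, for protocols \cite{KNSW}, automata \cite{HSKKS} and pictures \cite{AGMR,AJM}. However, the lower bound it gives on the ambiguity is at most the logarithm of the rank, hence only polynomial in the side of a square picture.

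We replace rank by an estimate for polynomials in the complex plane. Our language encodes a variant of the tribes function studied by Jayram, Kumar and Sivakumar \cite{JKS}. The idea of playing a zero of high order against a bound on a real interval comes from the direct product theorems of Klauck, \v{S}palek and de Wolf \cite{KSW}. Apart from elementary complex analysis, the only results we use without proof are Theorems~\ref{thm:grst} and~\ref{thm:hanf}.

\section{Pictures and Logic}
\label{sec:def}

\subsection{Pictures and Tiling Systems}

A \emph{picture} over a finite alphabet $\Sigma$ is a map from $\{1,\dots,m\}\times\{1,\dots,n\}$ to $\Sigma$, where $m,n\geq1$. The \emph{cell} $(i,j)$ lies in column $i$ and row $j$, and $(1,1)$ is the lower left corner. A \emph{language} is a set of pictures. Complements are taken in the set of all pictures over $\Sigma$.

A \emph{tiling system} consists of a finite alphabet $\Gamma$, a set $\Theta$ of $2\times2$ blocks over $\Gamma\cup\{\#\}$, and a projection $\pi:\Gamma\to\Sigma$. An \emph{accepting tiling} of a picture $p$ is a picture $q$ over $\Gamma$ with $\pi\circ q=p$ such that, once $q$ is surrounded by a frame of symbols $\#$, all its $2\times2$ blocks are in $\Theta$. The system recognizes the pictures that have an accepting tiling. It is \emph{unambiguous} if no picture has two.

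We write $\REC$ for the class of languages recognized by tiling systems, $\coREC$ for the class of their complements, and $\UREC$ for the class of languages recognized by unambiguous systems.

\subsection{Sentences and Witnesses}

A picture is a finite structure whose elements are its cells. It has two binary relations, ``is the east neighbour of'' and ``is the north neighbour of'', and a unary predicate $P_a$ for each letter $a$. An EMSO sentence has the form
\[
  \phi=\exists X_1\dots\exists X_k\,\psi ,
\]
where the $X_i$ range over sets of cells and $\psi$ is first-order (FO). A \emph{witness} for $\phi$ in a picture is a tuple of $k$ sets that satisfies $\psi$.

\begin{theorem}[\cite{GRST}]
  \label{thm:grst}
  A language is in $\REC$ if and only if it is defined by an EMSO sentence.
\end{theorem}

The easy direction preserves multiplicities. Given a tiling system, take one set variable for each letter of $\Gamma$. Let $\psi$ say that these sets partition the cells, agree with $\pi$, and form only blocks of $\Theta$. The witnesses are then in bijection with the accepting tilings. A lower bound on the number of witnesses of all sentences therefore applies to all tiling systems.

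Note that a square of side $n$ has at most $2^{kn^2}$ witnesses for $\phi$.

\subsection{Scans}
\label{sec:scans}

Consider sets $Y_1,\dots,Y_m$ subject to rules of the form
\[
  \forall z\ \bigl(Y_s(z)\iff\theta_s(z)\bigr),
\]
where the $\theta_s$ are FO formulas that may mention the $Y$'s and some set parameters. We call this system a \emph{scan} if, in every picture, the pairs $(s,z)$ can be ordered so that the truth of $\theta_s(z)$ depends only on the picture, the parameters, and the values $Y_{s'}(z')$ for earlier pairs.

A scan is an FO condition with exactly one solution for each picture and each value of the parameters. Sets defined by scans may thus be quantified existentially and used freely, under negations too. They do not change the number of witnesses.

As an example, given a set $Y$, the rule ``$z$ is in $Y'$ iff $z$ is in $Y$ or the south-west neighbour of $z$ is in $Y'$'' is a scan. It defines the union $\set{ray}(Y)$ of the north-east rays issued from cells of $Y$. (Here and below, a statement about a neighbour that does not exist is false.) With rays in the four axis directions we get in the same way the union $\set{col}(Y)$ of the columns that meet $Y$, and the union $\set{row}(Y)$ of the rows that meet $Y$.

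\section{A Language and Its Complement}
\label{sec:lang}

Let $\Sigma=\{0,1,2,\square\}$, where $\square$ is the blank letter. A picture is \emph{well-formed} if
\begin{itemize}
\item it is a square;
\item each row is either entirely blank or free of blanks;
\item the bottom row is not blank.
\end{itemize}
The non-blank rows of such a picture are its \emph{floors}. A \emph{band} consists of a floor and the maximal run of blank rows just above it.

Consider a band of height $h$ and put $N=2^{h-1}$. Starting from the left, cut the band into \emph{bricks} of width $2N$, discarding the last columns if they do not fill a brick. A brick whose floor reads
\[
  x_0\dots x_{N-1}\;y_0\dots y_{N-1}
\]
is \emph{matched} if $x_i=y_i$ for some $i$. See Fig.~\ref{fig:bricks}.

\begin{figure}[htb]
\[
\begin{array}{|cccc|cccc|}
\hline
\square&\square&\square&\square&\square&\square&\square&\square\\
\square&\square&\square&\square&\square&\square&\square&\square\\
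0&1&\mathbf{2}&1&1&2&\mathbf{2}&0\\
\hline
\end{array}
\qquad\qquad
\begin{array}{|cccc|cccc|}
\hline
\square&\square&\square&\square&\square&\square&\square&\square\\
\square&\square&\square&\square&\square&\square&\square&\square\\
0&1&2&1&1&2&0&0\\
\hline
\end{array}
\]
\caption{Two bricks of height $3$. Only the first is matched.}
\label{fig:bricks}
\end{figure}

\begin{definition}
  $L$ is the set of well-formed pictures in which every brick is matched.
\end{definition}

A brick is high enough to carry one index $i$ in binary, so all bricks can prove at the same time that they are matched. Proving that a brick is unmatched takes far more room. But only one such proof is needed, and it may use the whole square.

\begin{proposition}
  \label{prop:def}
  Both $L$ and its complement are EMSO-definable. The sentence for the complement can be chosen so that no picture has more witnesses than cells.
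\end{proposition}

\begin{proof}
  We first define some auxiliary sets by scans. Let $\set{Diag}=\set{ray}(\{(1,1)\})$. A picture is a square iff its upper right corner is in $\set{Diag}$. So being well-formed is an FO property of the picture and $\set{Diag}$. The rules below make sense in all pictures, and we describe their meaning in the well-formed ones.

  A \emph{pillar} is the intersection of a column and a band. A cell is a \emph{roof} if it has no blank north neighbour; the roofs are the top cells of the pillars. For an FO formula $\theta(z)$, define two sets as follows.
  \begin{itemize}
  \item $z\in\set{Up}_\theta$ iff $\theta(z)$ holds and either $z$ is non-blank or its south neighbour is in $\set{Up}_\theta$.
  \item $z\in\set{All}_\theta$ iff either $z$ is a roof and lies in $\set{Up}_\theta$, or $z$ is not a roof and its north neighbour is in $\set{All}_\theta$.
  \end{itemize}
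  Then $\set{All}_\theta$ is the union of the pillars on which $\theta$ holds everywhere.

  Next we run a binary counter in each band.
  \begin{itemize}
  \item $z\in\set{Bit}$ iff its west neighbour is in exactly one of $\set{Bit}$ and $\set{Carry}$.
  \item $z\in\set{Carry}$ iff $z$ is non-blank or its south neighbour is in $\set{Bit}\cap\set{Carry}$.
  \end{itemize}
  This is a scan: treat the columns from left to right, and in each column compute $\set{Bit}$ first and then $\set{Carry}$ from bottom to top. In a band of height $h$, the set $\set{Bit}$ spells $(i-1)\bmod 2^h$ on the pillar of column $i$, with the least significant digit on the floor. Put
  \[
    \set{First}=\set{All}_{\neg\set{Bit}},\qquad
    \set{Last}=\set{All}_{\set{Bit}},\qquad
    \set{Right}=\set{All}_{\mathrm{roof}\Rightarrow\set{Bit}} .
  \]
  Inside a brick, these are its first pillar, its last pillar and its right half. Finally let $z\in\set{Full}$ iff $z\in\set{Last}$ or the east neighbour of $z$ is in $\set{Full}$. Then $\set{Full}$ is the union of the bricks.

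  \medskip\noindent\emph{The sentence for $L$.}
  Quantify existentially a set $U$ and a partition $V_0,V_1,V_2$ of the cells, and let
  \[
    \set{Hit}=\set{All}_{\neg\mathrm{roof}\Rightarrow(U\Leftrightarrow\set{Bit})}.
  \]
  We require that
  \begin{enumerate}
  \item the picture is well-formed;
  \item each cell outside $\set{First}$ belongs to the same sets among $U,V_0,V_1,V_2$ as its west neighbour;
  \item each non-blank cell of $\set{Full}\cap\set{Hit}\cap V_a$ carries the letter $a$.
  \end{enumerate}
  Consider a brick of height $h$. By the second condition, $U$ spells the same number $i<N$ on the lower $h-1$ cells of all its pillars, and its floor lies in a single set $V_a$. The pair $(i,a)$ can be chosen freely in each brick. Exactly two pillars of the brick are in $\set{Hit}$, at offsets $i$ and $N+i$. So the third condition says that $x_i=y_i=a$, and the sentence defines $L$.

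  \medskip\noindent\emph{The sentence for the complement.}
  Quantify existentially a singleton $Z=\{z_0\}$. Let $z\in\set{Seg}$ iff $z=z_0$, or $z\notin\set{First}$ and the west neighbour of $z$ is in $\set{Seg}$. Let $\set{Mid}$ be the set of cells of $\set{Seg}\cap\set{Right}$ that have no west neighbour in $\set{Right}$. For $a\in\{0,1,2\}$ put
  \begin{gather*}
    C_a=\set{col}(\set{Seg}\cap P_a),\qquad R_a=\set{row}(C_a\cap\set{Diag}),\\
    D=\set{ray}\bigl(\set{col}(\set{Mid})\cap\set{row}(\set{col}(Z)\cap\set{Diag})\bigr).
  \end{gather*}

  Suppose that the picture is well-formed and that $z_0$ is a non-blank cell of $\set{First}\cap\set{Full}$, lying in column $c$. Then $\set{Seg}$ is the floor of a brick of some width $2N$, and $\set{Mid}$ is its cell in column $c+N$. Hence $D$ consists of the cells $(c+N+i,\,c+i)$ with $i\geq0$. For $i<N$ this cell exists, since the picture is a square. It lies in $C_a$ iff $y_i=a$, and in $R_a$ iff $x_i=a$. For $i\geq N$ it lies in no $C_a$. So the brick is unmatched iff the three sets $D\cap C_a\cap R_a$ are empty.

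  The sentence says that either the picture is not well-formed, or $z_0$ is a non-blank cell of $\set{First}\cap\set{Full}$ and these three sets are empty. It defines the complement of $L$. All sets other than $Z$ are given by scans, so there is at most one witness for each $z_0$.\qed
\end{proof}

\section{Overlaps of Rectangles}
\label{sec:rect}

This section does not involve pictures. Fix integers $B,N\geq1$ and let $W=\{0,1,2\}^{BN}$. The $BN$ coordinates are split into $B$ groups of size $N$. A pair $(x,y)\in W\times W$ is \emph{good} if $x$ and $y$ agree in at least one coordinate of each group. A \emph{rectangle} is a set $S\times T$ with $S,T\subseteq W$.

We show that a cover of the good pairs by few rectangles must overlap heavily.

\begin{lemma}
  \label{lem:overlap}
  Let $N\geq400$. Suppose that the set of good pairs is the union of a list of $M$ rectangles, not necessarily distinct. Then some pair belongs to at least
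  \[
    5^B\,M^{-20/\sqrt N}
  \]
  rectangles of the list.
\end{lemma}

\begin{proof}
  Let $\mu(x,y)$ be the number of rectangles of the list that contain $(x,y)$, and let $A=\max\mu$. Good pairs exist, so $A\geq1$ and $M\geq1$. For a complex number $\varepsilon$, define the $3\times3$ matrix
  \[
    K_\varepsilon(a,b)=
    \begin{cases}
      \varepsilon/3&\text{if }a=b,\\
      (1-\varepsilon)/6&\text{otherwise,}
    \end{cases}
  \]
  and consider the polynomial
  \[
    F(\varepsilon)=\sum_{x,y\in W}\mu(x,y)\prod_{j=1}^{BN}K_\varepsilon(x_j,y_j).
  \]
  For $\varepsilon\in[0,1]$, the product is a probability distribution on $W\times W$ under which the coordinates agree independently, each with probability $\varepsilon$. We use four properties of $F$.
  \begin{enumerate}
  \item[(a)] \emph{$F$ is divisible by $\varepsilon^B$.} Indeed, a pair with $\mu(x,y)\neq0$ agrees in at least $B$ coordinates.
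  \item[(b)] \emph{$|F(\varepsilon)|\leq A$ for $\varepsilon\in[0,1]$.} Indeed, $F(\varepsilon)$ is then an average of $\mu$.
  \item[(c)] \emph{$F(1/N)\geq2^{-B}$.} Indeed, $\mu\geq1$ on good pairs. For $\varepsilon=1/N$ they have probability $\bigl(1-(1-1/N)^N\bigr)^B\geq(1-1/e)^B$.
  \item[(d)] \emph{$|F(\varepsilon)|\leq M$ for all complex $\varepsilon$ with $|\varepsilon|\leq1/3$.}
  \end{enumerate}
  To prove (d), note that $3K_\varepsilon$ fixes the constant vectors. It multiplies the vectors orthogonal to them by $(3\varepsilon-1)/2$, which has modulus at most $1$. So $3K_\varepsilon$ and its tensor powers have Euclidean operator norm at most $1$. A rectangle $S\times T$ contributes to $F(\varepsilon)$ the term
  \[
    3^{-BN}\;\mathbf 1_S^{\top}\,(3K_\varepsilon)^{\otimes BN}\,\mathbf 1_T ,
  \]
  whose modulus is at most $3^{-BN}\sqrt{|S|\,|T|}\leq1$. Summing over the list gives (d).

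  We now interpolate between (b) and (d). The function
  \[
    G(z)=F\Bigl(\frac{2-z-z^{-1}}{40}\Bigr)
  \]
  is holomorphic for $z\neq0$. On the circle $|z|=1$ the argument of $F$ lies in $[0,1/10]$, so $|G|\leq A$. On the circle $|z|=e$ it has modulus at most $(2+e+e^{-1})/40<1/3$, so $|G|\leq M$. By Hadamard's three-circle theorem,
  \begin{equation}
    \label{eq:circles}
    |G(z)|\leq A^{1-s}M^s\leq A\,M^s\qquad\text{for }|z|=e^s,\ 0\leq s\leq1 .
  \end{equation}

  Take $\varepsilon$ with $|\varepsilon|=10/N$. The two roots of the equation $2-z-z^{-1}=40\varepsilon$ have product $1$, so one of them satisfies $|z|=e^s$ with $s\geq0$. For this root,
  \[
    \frac{400}{N}=40|\varepsilon|=\frac{|z-1|^2}{|z|}\geq\frac{(|z|-1)^2}{|z|}=e^s-2+e^{-s}\geq s^2 .
  \]
  Thus $s\leq20/\sqrt N\leq1$, and \eqref{eq:circles} gives
  \[
    |F(\varepsilon)|\leq A\,M^{20/\sqrt N}\qquad\text{whenever }|\varepsilon|=10/N .
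  \]

  By (a), $F(\varepsilon)/\varepsilon^B$ is a polynomial. The maximum principle on the disc of radius $10/N$ yields
  \[
    F(1/N)\leq10^{-B}A\,M^{20/\sqrt N}.
  \]
  Together with (c), this gives $A\geq5^BM^{-20/\sqrt N}$.\qed
\end{proof}

\section{Locality and Separation}
\label{sec:sep}

It remains to extract a short list of rectangles from an arbitrary sentence defining $L$. The \emph{$r$-window} of a cell is the $(2r+1)\times(2r+1)$ array of letters centred at that cell, with $\#$ at the positions outside the picture. The \emph{$(r,t)$-census} of a set of cells records, for each possible $r$-window, the number of cells of the set having that window, truncated at $t$. We use Hanf's locality theorem \cite{Hanf} in its threshold form \cite{FSV}; see \cite{GRST} for the case of pictures.

\begin{theorem}
  \label{thm:hanf}
  For every FO sentence $\psi$ on pictures there are $r$ and $t$ such that the truth of $\psi$ in a picture depends only on the $(r,t)$-census of the set of all its cells.
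\end{theorem}

\begin{theorem}
  \label{thm:main}
  For every EMSO sentence $\phi$ defining $L$ there is $\delta>0$ such that, for all large $n$, some square of side $n$ has at least $2^{\delta n^2}$ witnesses for $\phi$.
\end{theorem}

\begin{proof}
  Let $\phi=\exists X_1\dots\exists X_k\,\psi$. A picture together with $k$ sets of cells is a picture over $\Sigma\times\{0,1\}^k$, which we call \emph{decorated}. We read $\psi$ as an FO sentence on decorated pictures and take $r,t$ from Theorem~\ref{thm:hanf}. Let $\kappa$ be the number of possible $(r,t)$-censuses, and put
  \[
    C=2\log_2\kappa+8r(k+2).
  \]
  This constant depends only on $\phi$. Fix $h$ so large that $N=2^{h-1}$ satisfies
  \begin{equation}
    \label{eq:choice}
    N\geq400\qquad\text{and}\qquad 20\,Ch\leq\sqrt N .
  \end{equation}

  \medskip\noindent\emph{A family of pictures.}
  Let $n\geq2N$, and put $u=\lfloor n/h\rfloor$, $v=\lfloor n/(2N)\rfloor$ and $B=uv$. Both $u$ and $v$ are at least $1$, so
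  \begin{equation}
    \label{eq:sizes}
    n\leq2hu\qquad\text{and}\qquad B\geq\frac{n^2}{8hN}.
  \end{equation}
  Consider the well-formed squares of side $n$ whose lowest $uh$ rows form $u$ bands of height $h$. These bands contain $B$ bricks. Put the letter $0$ in their floor cells outside the bricks, and in all cells of the $n-uh$ remaining rows. These last rows are bands of height $1$ whose bricks are all matched.

  Such a square is determined by two words: the word $x\in W$ on the floors of the left halves of the $B$ bricks, and the word $y\in W$ on the floors of their right halves. We denote it by $p(x,y)$. With one group of coordinates for each brick, $p(x,y)$ is in $L$ iff $(x,y)$ is good.

  Let $\Lambda$ be the set of cells whose column $i$ satisfies $i\leq2Nv$ and $\lfloor(i-1)/N\rfloor$ even. Let $\Lambda'$ be the set of the other cells. The letters in $\Lambda$ depend only on $x$, and those in $\Lambda'$ only on $y$. Let the \emph{seam} be the set of cells whose $r$-window meets both $\Lambda$ and $\Lambda'$. There are at most $2v$ vertical lines separating $\Lambda$ from $\Lambda'$, and each contributes at most $2r$ columns to the seam. By \eqref{eq:sizes} the seam has at most $4rvn\leq8rhB$ cells.

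  \medskip\noindent\emph{Traces.}
  The \emph{trace} of a decoration of $p(x,y)$ consists of
  \begin{itemize}
  \item the restriction of the decorated picture to the seam;
  \item the $(r,t)$-census of $\Lambda$;
  \item the $(r,t)$-census of $\Lambda'$.
  \end{itemize}
  The decorated alphabet has $2^{k+2}$ letters, so the number of traces is at most
  \[
    \kappa^2\,2^{8r(k+2)hB}\leq2^{ChB}.
  \]
  A trace determines the census of the whole picture, hence the truth of $\psi$. Call it \emph{accepting} if it is the trace of some witness. For an accepting trace $\tau$, let $E_\tau$ be the set of pairs $(x,y)$ such that $p(x,y)$ has a decoration with trace $\tau$. Every such decoration is a witness. So the union of the $E_\tau$ is the set of good pairs.

  We claim that $E_\tau$ is a rectangle. Let $q$ and $q'$ be decorations of $p(x,y)$ and $p(x',y')$, both with trace $\tau$. Let $q''$ agree with $q$ on $\Lambda$ and with $q'$ on $\Lambda'$. It is a decoration of $p(x,y')$, and it agrees with both $q$ and $q'$ on the seam. If a cell of $\Lambda'$ lies in the $r$-window of a cell of $\Lambda$, then it is in the seam. So the cells of $\Lambda$ have the same windows in $q''$ as in $q$. In the same way, the cells of $\Lambda'$ have the same windows in $q''$ as in $q'$. Hence $q''$ has trace $\tau$ and $(x,y')\in E_\tau$, which proves the claim.

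  \medskip\noindent\emph{Conclusion.}
  Apply Lemma~\ref{lem:overlap} to the list of the $E_\tau$, which has length $M\leq2^{ChB}$. By \eqref{eq:choice} we have $M^{20/\sqrt N}\leq2^B$. So some pair $(x,y)$ lies in $E_\tau$ for at least $(5/2)^B\geq2^B$ accepting traces $\tau$. Distinct traces come from distinct witnesses in $p(x,y)$. By \eqref{eq:sizes}, the theorem holds with $\delta=1/(8hN)$.\qed
\end{proof}

This answers the question of the introduction.

\begin{corollary}
  \label{cor:main}
  The language $L$ is in $\REC\cap\coREC$. For every tiling system recognizing $L$ there is $\delta>0$ such that, for all large $n$, some square of side $n$ has at least $2^{\delta n^2}$ accepting tilings. In particular,
  \[
    \REC\cap\coREC\not\subseteq\UREC .
  \]
\end{corollary}

\begin{proof}
  The first assertion follows from Proposition~\ref{prop:def} and Theorem~\ref{thm:grst}. For the second, apply Theorem~\ref{thm:main} to the sentence whose witnesses are the accepting tilings.\qed
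\end{proof}

By Proposition~\ref{prop:def}, the complement of $L$ needs at most $n^2$ witnesses on squares of side $n$. One might hope that at least one of two complementary recognizable languages always has small ambiguity. This is false too.

\begin{corollary}
  There is a language in $\REC\cap\coREC$ such that the lower bound of Corollary~\ref{cor:main} holds both for it and for its complement.
\end{corollary}

\begin{proof}
  Let $\Sigma'$ be a disjoint copy of $\Sigma$, and let $L'$ be the copy of $L$ over $\Sigma'$. Over the alphabet $\Sigma\cup\Sigma'$, let $H$ consist of $L$ together with the pictures over $\Sigma'$ that are not in $L'$. Using only letters of $\Sigma$, or only letters of $\Sigma'$, is an FO property. So $H$ and its complement are EMSO-definable by Proposition~\ref{prop:def}.

  In a tiling system for $H$, keep only the letters that project into $\Sigma$. This gives a system for $L$ with the same accepting tilings on pictures over $\Sigma$. In the same way, a system for the complement of $H$ restricts to a system for $L'$. Corollary~\ref{cor:main} applies in both cases.\qed
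\end{proof}

\section{Open Problems}

\begin{itemize}
\item The constant $\delta$ in Theorem~\ref{thm:main} depends on the sentence. Is there a language in $\REC\cap\coREC$ for which a single positive constant works for all sentences?
\item Our proof relies on the letters written on the two sides of the seam. Is every language of $\REC\cap\coREC$ over a one-letter alphabet unambiguous?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AGMR}
M.~Anselmo, D.~Giammarresi, M.~Madonia, and A.~Restivo.
Unambiguous recognizable two-dimensional languages.
\emph{RAIRO Theoretical Informatics and Applications}, 40(2), 2006.

\bibitem{AJM}
M.~Anselmo, N.~Jonoska, and M.~Madonia.
Framed versus unframed two-dimensional languages.
In \emph{SOFSEM 2009}, LNCS 5404. Springer, 2009.

\bibitem{AM09}
M.~Anselmo and M.~Madonia.
A note on unambiguity, finite ambiguity and complementation in recognizable two-dimensional languages.
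In \emph{Algebraic Informatics (CAI 2009)}, LNCS 5725. Springer, 2009.

\bibitem{AM10}
M.~Anselmo and M.~Madonia.
Classes of two-dimensional languages and recognizability conditions.
\emph{RAIRO Theoretical Informatics and Applications}, 44(4), 2010.

\bibitem{FSV}
R.~Fagin, L.~Stockmeyer, and M.~Vardi.
On monadic NP vs.\ monadic co-NP.
\emph{Information and Computation}, 120(1), 1995.

\bibitem{GR92}
D.~Giammarresi and A.~Restivo.
Recognizable picture languages.
\emph{International Journal of Pattern Recognition and Artificial Intelligence}, 6, 1992.

\bibitem{GR08}
D.~Giammarresi and A.~Restivo.
Ambiguity and complementation in recognizable two-dimensional languages.
In \emph{Fifth IFIP International Conference on Theoretical Computer Science}. Springer, 2008.

\bibitem{GRST}
D.~Giammarresi, A.~Restivo, S.~Seibert, and W.~Thomas.
Monadic second-order logic over rectangular pictures and recognizability by tiling systems.
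\emph{Information and Computation}, 125(1), 1996.

\bibitem{Hanf}
W.~Hanf.
Model-theoretic methods in the study of elementary logic.
In \emph{The Theory of Models}. North-Holland, 1965.

\bibitem{HSKKS}
J.~Hromkovi\v{c}, S.~Seibert, J.~Karhum\"aki, H.~Klauck, and G.~Schnitger.
Communication complexity method for measuring nondeterminism in finite automata.
\emph{Information and Computation}, 172(2), 2002.

\bibitem{JKS}
T.~S. Jayram, R.~Kumar, and D.~Sivakumar.
Two applications of information complexity.
In \emph{STOC 2003}. ACM, 2003.

\bibitem{KNSW}
M.~Karchmer, I.~Newman, M.~Saks, and A.~Wigderson.
Non-deterministic communication complexity with few witnesses.
\emph{Journal of Computer and System Sciences}, 49(2), 1994.

\bibitem{KSW}
H.~Klauck, R.~\v{S}palek, and R.~de Wolf.
Quantum and classical strong direct product theorems and optimal time-space tradeoffs.
\emph{SIAM Journal on Computing}, 36(5), 2007.

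\bibitem{MS}
K.~Mehlhorn and E.~M. Schmidt.
Las Vegas is better than determinism in VLSI and distributed computing.
In \emph{STOC 1982}. ACM, 1982.

\end{thebibliography}

\end{document}
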